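\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{innerthm}{Theorem}
\newenvironment{shortthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\Ha}{\mathcal H}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\MD}{\mathcal M}
\newcommand{\MN}{\widehat{\mathcal M}}
\newcommand{\SD}{\mathcal S}
\newcommand{\SN}{\widehat{\mathcal S}}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{The relaxed Willmore functional for graphs:\\ an exact formula and regularity of minimisers}
\author{Claude}
\date{Autonomous unpublished manuscript}
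\maketitle

\begin{abstract}
We determine the $L^1$-relaxation of the Willmore functional for graphs over a bounded planar domain, under Dirichlet and under Navier boundary conditions. A limit of graphs with bounded energy is shown to be an embedded surface of class $H^2$ and multiplicity one, once its vertical parts are included. The Willmore energy of this surface is a lower bound for the energies of the graphs, and the bound is attained by a suitable sequence. For Dirichlet conditions we then prove that the completed graph of every minimiser is a $C^{1,\alpha}$-surface. The minimiser attains its boundary data classically and is an analytic solution of the Willmore equation outside a compact null set. An example shows that this set need not be empty. No smallness or symmetry is assumed.
\end{abstract}

\section{Introduction and main results}

The relaxed area of a $BV$ function has a simple geometric meaning. It is the area of the graph after the jumps, and the gap to the boundary datum, have been filled with vertical walls \cite[Chapter 14]{Giusti}. We prove that the Willmore functional behaves in the same way, and use this to study its minimisers.

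\subsection{The relaxed Willmore functional and earlier work}

Let $\Omega\subset\R^2$ be a bounded $C^2$-domain and let $\varphi\in C^2(\overline\Omega)$, extended to a compactly supported $C^2$-function on $\R^2$. For the graph $\Gamma(u)$ of $u\in H^2(\Omega)$ put
\[
W_0(u)=\frac14\int_{\Gamma(u)}H^2\,d\Ha^2,\qquad H=\dive\frac{\nabla u}{Q},\quad Q=\sqrt{1+|\nabla u|^2}.
\]
Dirichlet and Navier conditions correspond to the classes
\[
\MD=\{u\in H^2(\Omega):u-\varphi\in H^2_0(\Omega)\},\qquad
\MN=\{u\in H^2(\Omega):u-\varphi\in H^1_0(\Omega)\}.
\]
The relaxed functional for the Dirichlet problem is
\[
\overline W(u)=\inf\bigl\{\liminf_{k\to\infty}W_0(u_k):\ \MD\ni u_k\to u\text{ in }L^1(\Omega)\bigr\},
\]
and $\widehat W$ is defined in the same way with $\MN$.

These functionals were introduced by Deckelnick, Grunau and R\"oger \cite{DGR}. Their main result \cite[Theorem 3]{DGR} says that a sequence in $\MN$ with bounded energy subconverges in $L^1$ to some $u\in BV(\Omega)\cap L^\infty(\Omega)$, and that
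\begin{equation}\label{eq:DGR}
W_0^a(u):=\frac14\int_\Omega\Bigl(\dive\frac{\nabla^au}{Q^a}\Bigr)^2Q^a\,dx\le\liminf_{k\to\infty}W_0(u_k).
\end{equation}
Here $\nabla^au$ is the absolutely continuous part of the gradient and $Q^a=\sqrt{1+|\nabla^au|^2}$. They deduce that $\overline W$ has a minimiser, which attains the boundary data almost everywhere in a weak sense. The functional $W^a_0$ ignores vertical parts. The value of $\overline W$ outside $H^2$, the regularity of minimisers and the classical attainment of the boundary data are left open in \cite{DGR}.

Gulyak's thesis \cite{Gu24} continues this study. As we recall it, it approaches the vertical parts through varifolds. We have not been able to consult it, and rely on the later accounts in \cite{GG,Gu25}. Grunau and Gulyak \cite{GG} show that finite relaxed energy does not exclude a Cantor part. They list the exact relaxation of the pure Willmore term, in the setting of curves, and the singular parts of two-dimensional minimisers among the open problems. For curves, relaxation formulas are known when a length or total variation term is added \cite{AM,DFLM}. Smooth Willmore graphs with small data are constructed in \cite{Gu25}. For parametric surfaces, boundary value problems are solved in \cite{Sch10,DPR}, but the solutions need not be graphs. Sch\"atzle's theorem \cite{Sch09} gives lower semicontinuity for currents when the limit is known to have a weak mean curvature.

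\subsection{Main results}

Let $\bar u$ be the extension of $u$ by $\varphi$ to $\R^2$. Let $G(u)$ be the part of the reduced boundary of the subgraph of $\bar u$ that lies in $\overline\Omega\times\R$. Thus $G(u)$ is the graph of $u$ with all its vertical parts, including the wall between $\varphi$ and the trace of $u$. We call a set an \emph{$H^2$-surface} if each of its points has a relatively open neighbourhood that is the image of a disc under a bi-Lipschitz map of class $H^2$. In particular, $H^2$-surfaces are embedded. If $G(u)$ lies in an $H^2$-surface, we can define
\begin{equation}\label{eq:defW}
\W(u)=\frac14\int_{G(u)}H^2\,d\Ha^2 .
\end{equation}
Our first result strengthens \eqref{eq:DGR} under the same hypotheses. We write $N=(N',N^3)$ for the upward unit normal.

\begin{shortthm}{\ref{thm:lower}$'$}
Let $u_k\in\MN$ and $\liminf W_0(u_k)<\infty$. Then a subsequence converges in $L^1(\Omega)$ to a function $u$ for which $G(u)$ lies in an $H^2$-surface. The areas of the graphs converge to the area of $G(u)$, and
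\[
W_0^a(u)+\frac14\int_{G(u)\cap\{N^3=0\}}H^2\,d\Ha^2=\W(u)\le\liminf_{k\to\infty}W_0(u_k).
\]
\end{shortthm}

This lower bound cannot be improved for any $u$.

\begin{shortthm}{\ref{thm:formula}$'$}
One has $\overline W(u)<\infty$ if and only if $u\in BV(\Omega)\cap L^\infty(\Omega)$ and the completed graph of $\bar u$ is an $H^2$-surface. In that case $\overline W(u)=\W(u)$. The same holds for $\widehat W$ if $\bar u$ is replaced by the odd reflection of $u$ about $\varphi$.
\end{shortthm}

So the relaxed energy is a local integral. This is in contrast to the relaxed elastica functional for planar sets, where hidden arcs of higher multiplicity contribute \cite{BDP}. Our third result concerns minimisers.

\begin{shortthm}{\ref{thm:reg}$'$}
Let $u$ be any minimiser of $\overline W$. Then the completed graph of $\bar u$ is an embedded $C^{1,\alpha}$-surface. Outside a compact null set $Z\subset\Omega$, the function $u$ is analytic and solves the Willmore equation. It is of class $C^{1,\alpha}$ near $\partial\Omega$, and $u=\varphi$, $\nabla u=\nabla\varphi$ at every boundary point.
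\end{shortthm}

Proposition~\ref{prop:example} gives smooth data for which $Z\neq\emptyset$ for every minimiser, and for which $W_0$ has no minimiser in $\MD$. We do not determine the optimal $\alpha$, nor whether minimisers can have a Cantor part. Regularity for Navier conditions is not treated.

The compactness proof uses conformal parametrisations and moving frames, following Toro \cite{Toro}, M\"uller and \v Sver\'ak \cite{MS}, H\'elein \cite{Helein} and Kuwert and Li \cite{KL}. The normal of a graph stays in a hemisphere, so a controlled frame exists without any smallness of the energy. A topological argument then shows that the limit is embedded. For the upper bound we mollify the characteristic function of the subgraph and take a level set, as in one step of the scheme of Merriman, Bence and Osher \cite{MBO}. This operation preserves the graph property. The regularity proof combines hole filling \cite{Widman}, used for the Willmore functional by Simon \cite{Simon}, with a superquadratic regularisation as in \cite{KLL}. Its main new ingredient is a comparison surface that remains a graph where the tangent plane is almost vertical.

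Section~\ref{sec:prelim} collects notation and local properties of $H^2$-surfaces. Sections~\ref{sec:lower} and~\ref{sec:upper} contain the lower and the upper bound. Minimisers are studied in Section~\ref{sec:min}.

\section{Preliminaries and basic estimates}\label{sec:prelim}

\subsection{Graphs and their extensions}

Points of $\R^3$ are written $X=(x,t)$, and $\pr X=x$. We use $B_r(X)$ for balls in $\R^3$ and $\D_r(x)$ for discs in $\R^2$, with $\D_r=\D_r(0)$ and $\D=\D_1$. Integrals over surfaces are taken with respect to $\Ha^2$. The second fundamental form is $A$ and the Gauss curvature is $K$. From \cite[Lemmas 1, 2 and Theorem 2]{DGR} we take the estimates
\begin{gather}
Q^{-6}|D^2u|^2\le|A|^2\le Q^{-2}|D^2u|^2,\label{eq:AD}\\
\sup_\Omega|u|+\int_{\Gamma(u)}(1+|A|^2)\le C\bigl(1+W_0(u)^2\bigr)\qquad\text{for }u\in\MN.\label{eq:apriori}
\end{gather}
By \eqref{eq:AD} and dominated convergence, $Q$, $H^2Q$ and $|A|^2Q$ depend continuously in $L^1$ on $u\in H^2$.

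Let $U\subset\R^2$ be open and $v\in L^\infty(U)$. Let $v_-(x)$ and $v_+(x)$ be the essential lower and upper limits of $v$ at $x$. The subgraph and the \emph{completed graph} of $v$ are
\[
E_v=\{(x,t):t<v(x)\},\qquad \Sigma_v=\{(x,t):x\in U,\ v_-(x)\le t\le v_+(x)\}.
\]
The set $\Sigma_v$ is the support in $U\times\R$ of the distribution $D\chi_{E_v}$. For $u\in BV(\Omega)\cap L^\infty(\Omega)$ we have $G(u)=\partial^*E_{\bar u}\cap(\overline\Omega\times\R)$, and by \cite[Chapter 14]{Giusti}
\[
\Ha^2(G(u))=\int_\Omega\sqrt{1+|Du|^2}+\int_{\partial\Omega}|u-\varphi|\,d\Ha^1 .
\]

For Navier conditions we need a second extension. Fix a smooth vector field $V$ transversal to $\partial\Omega$. For small $s_0$, the map $(p,s)\mapsto p+sV(p)$ gives $C^2$-coordinates $\partial\Omega\times(-s_0,s_0)$ on a collar $\mathcal C$. Let $R$ be the involution $s\mapsto-s$ of $\mathcal C$, and put
\[
T(x,t)=\bigl(Rx,\ \varphi(Rx)+\varphi(x)-t\bigr).
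\]
This is a $C^2$-involution of $\mathcal C\times\R$ with bounded first and second derivatives. It fixes the curve $\Gamma(\varphi|_{\partial\Omega})$ pointwise. The \emph{odd reflection} $\tilde u$ of $u$ is defined on $\Omega\cup\mathcal C$ by
\[
\tilde u=u\ \text{ in }\Omega,\qquad \tilde u=\varphi-(u-\varphi)\circ R\ \text{ in }\mathcal C\setminus\overline\Omega .
\]
Then $\chi_{E_{\tilde u}}\circ T=1-\chi_{E_{\tilde u}}$ a.e.\ in $\mathcal C\times\R$. Comparing upper and lower limits on $\partial\Omega$ gives $G(u)\subset\Sigma_{\bar u}\cap(\overline\Omega\times\R)\subset\Sigma_{\tilde u}$. If $u\in\MN$, then $\tilde u\in H^2(\Omega\cup\mathcal C)$. The added part of the graph is the image under $T$ of a part of $\Gamma(u)$, so
\begin{equation}\label{eq:reflect}
\int_{\Gamma(\tilde u)}(1+|A|^2)\le C\int_{\Gamma(u)}(1+|A|^2).
\end{equation}
We set
\begin{align*}
\SD&=\{u\in BV(\Omega)\cap L^\infty(\Omega):\Sigma_{\bar u}\text{ is an $H^2$-surface}\},\\
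\SN&=\{u\in BV(\Omega)\cap L^\infty(\Omega):\Sigma_{\tilde u}\text{ is an $H^2$-surface}\}.
\end{align*}

\subsection{Local properties of $H^2$-surfaces}

Let $f\in H^2(\D_\varrho(z_0),\R^3)$ and let $M$ be the mean value of $Df$. The Poincar\'e and Sobolev inequalities give
\begin{equation}\label{eq:sob}
\sup_{z\in\D_\varrho(z_0)}|f(z)-f(z_0)-M(z-z_0)|+\|Df-M\|_{L^2(\D_\varrho(z_0))}\le C\varrho\,\|D^2f\|_{L^2(\D_\varrho(z_0))}.
\end{equation}
In a chart $f$ of an $H^2$-surface $\Sigma$, the usual formula $A_{ij}=\partial_{ij}f\cdot N$ defines $A$ almost everywhere. By the Calder\'on--Zygmund theorem, $f$ has a second order Taylor expansion at almost every point. Hence, for almost every $P\in\Sigma$, the set $\Sigma\cap B_r(P)$ lies within distance $o(r^2)$ of the paraboloid determined by $N(P)$ and $A(P)$. At a density point of the intersection of two $H^2$-surfaces these paraboloids must coincide. So $H^2$ and $|A|^2$ agree almost everywhere on the intersection. In particular \eqref{eq:defW} depends neither on the charts nor on the surface containing $G(u)$.

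\begin{lemma}\label{lem:flat}
Let $v\in L^\infty(U)$ be such that $\Sigma=\Sigma_v$ is an $H^2$-surface. Put $E=E_v$ and let $\K\subset\Sigma$ be compact. For small $r$ there are functions $a_r:\K\to[1,\infty)$ such that $ra_r\to0$ uniformly as $r\to0$, the family $(a_r^2)$ is uniformly integrable, and the following holds.
\begin{enumerate}
\item[(a)] For every $P\in\K$ there is a half-space $F$ with $P\in\partial F$ and this property. Inside $B_r(P)$, the set $\Sigma$ and almost all of $E\triangle F$ lie within distance $Cr^2a_r(P)$ of $\partial F$, and $\partial F$ lies within that distance of $\Sigma$. Moreover $\Ha^2(\Sigma\cap B_r(P))=(1+o(1))\pi r^2$ uniformly on $\K$.
\item[(b)] For almost every $P\in\K$, one of the two regions $F^P$ bounded by the osculating paraboloid at $P$ satisfies $|(E\triangle F^P)\cap B_r(P)|=o(r^4)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Cover a compact neighbourhood of $\K$ in $\Sigma$ by finitely many charts $f_j$. Let $b=\sum_j|D^2f_j|\circ f_j^{-1}\in L^2(\Sigma)$, where each term is extended by zero. For a large fixed $L$ put
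\[
a_r(P)^2=1+r^{-2}\int_{\Sigma\cap B_{Lr}(P)}b^2 .
\]
Then $ra_r\to0$ uniformly. To see uniform integrability, split $b^2$ into a bounded part and a part that is small in $L^1$, and use Fubini's theorem and $\Ha^2(\Sigma\cap B_{Lr})\le Cr^2$.

Apply \eqref{eq:sob} in a chart with $f(z_0)=P$, taking for $\varrho$ a large fixed multiple of $r$. The right hand side is at most $Cr^2a_r(P)$. Hence $M$ is close to a value of $Df$, and its singular values are bounded above and below. This gives both distance bounds between $\Sigma$ and the plane $P+M\R^2$. The area formula gives the statement about $\Ha^2(\Sigma\cap B_r(P))$.

On each of the two parts of $B_r(P)$ outside the slab around this plane, $\chi_E$ is a.e.\ constant. We must show that the two constants differ. The function $(P,r)\mapsto|E\cap B_r(P)|/|B_r|$ is continuous, and for small $r$ it is always within $1/10$ of one of the values $0,\frac12,1$. Hence this value is the same for all small $r$ and all points of a connected neighbourhood of $P$ in $\Sigma$. Since $P\in\Sigma$ and $|\Sigma|=0$, the open set $\{t<v_-(x)\}$ contains points $Y$ arbitrarily close to $P$. Let $P'$ be a point of $\Sigma$ nearest to $Y$. The ball $B_{|Y-P'|}(Y)$ lies in $E$ up to a null set, so $E$ has lower density at least $\frac12$ at $P'$. This excludes the value $0$. The value $1$ is excluded in the same way, using $\{t>v_+(x)\}$. This proves (a).

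In particular $E$ has density $\frac12$ at every point of $\Sigma$. So $\chi_E$ also takes different values on the two sides of the $o(r^2)$-neighbourhood of the osculating paraboloid, which gives (b).
\end{proof}

If $v\in BV(U)$, the density $\frac12$ and Federer's theorem \cite[Theorem 3.61]{AFP} show that $\Sigma_v=\partial^*E_v$ up to an $\Ha^2$-null set. We orient $\Sigma_v$ by the outer normal $N$ of $E_v$.

\section{Compactness and the sharp lower bound}\label{sec:lower}

The following local statement will be applied to both extensions.

\begin{proposition}\label{prop:compact}
Let $U\supset\overline\Omega$ be open and bounded. Suppose that $v_k\in H^2(U)$ satisfy $v_k=\varphi$ on $\partial\Omega$, $v_k\to v$ in $L^1(U)$, and
\[
\sup_U|v_k|+\int_{\Gamma(v_k)}(1+|A|^2)\le\Lambda .
\]
Put $\Sigma=\Sigma_v$ and $u=v|_\Omega$.
\begin{enumerate}
\item[(i)] $\Sigma$ is an $H^2$-surface. Each of its points is a limit of points $X_k\in\Gamma(v_k)$. Every accumulation point in $U\times\R$ of such a sequence lies in $\Sigma$.
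\item[(ii)] For $0\le\eta\in C^0_c(U\times\R)$ and $\Phi\in\{1,H^2,|A|^2\}$,
\[
\int_{G(u)}\eta\,\Phi\le\liminf_{k\to\infty}\int_{\Gamma(v_k|_\Omega)}\eta\,\Phi,\qquad
\int_{\Sigma\setminus G(u)}\eta\,\Phi\le\liminf_{k\to\infty}\int_{\Gamma(v_k|_{U\setminus\Omega})}\eta\,\Phi .
\]
For $\Phi=1$ the limits exist and equality holds.
\item[(iii)] For $\psi\in C_c^0(U\times\R\times S^2)$ and $\Phi\in\{1,H\}$ one has $\int_{\Gamma(v_k)}\psi(X,N)\Phi\to\int_\Sigma\psi(X,N)\Phi$.
\end{enumerate}
\end{proposition}

\begin{proof}
By a partition of unity it suffices to work over a disc $U_1$, where $U_1\Subset U_2\Subset U$ are concentric discs. We may pass to subsequences, because all limits are determined by $v$. By approximation in $H^2(U_2)$ we may assume that $v_k$ is smooth on $\overline{U_2}$. The boundary condition is then retained in the form that $v_k\to\varphi$ uniformly on $\partial\Omega\cap U_2$.

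\emph{Step 1: Conformal charts.} Let $f_k:\overline\D\to\Gamma(v_k|_{\overline{U_2}})$ be an orientation preserving conformal diffeomorphism such that $\pr f_k(0)$ is the centre of $U_2$. Write $|\partial_if_k|=e^{\lambda_k}$ and $N_k=N\circ f_k$. Fix a smooth positive orthonormal tangent frame on the closed upper hemisphere. Composing it with $N_k$ gives a tangent frame $(\mathbf e_1,\mathbf e_2)$ along $f_k$ with
\[
\int_\D|\nabla\mathbf e_i|^2\le C\int_\D|\nabla N_k|^2\le C\Lambda .
\]
The Gauss equation reads
\[
-\Delta\lambda_k=Ke^{2\lambda_k}=\partial_1\mathbf e_1\cdot\partial_2\mathbf e_2-\partial_2\mathbf e_1\cdot\partial_1\mathbf e_2 .
\]
Wente's inequality \cite[Section 3.1]{Helein} states that the solution of $-\Delta w=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b$ in $\D$ with zero boundary values satisfies $\|w\|_\infty+\|\nabla w\|_2\le C\|\nabla a\|_2\|\nabla b\|_2$. Hence $\lambda_k=w_k+h_k$, where $h_k$ is harmonic and $\|w_k\|_\infty+\|\nabla w_k\|_2\le C\Lambda$. The area bound gives $\int_\D e^{2h_k}\le C$. Since $e^{2h_k}$ is subharmonic, the $h_k$ are bounded above on compact subsets of $\D$.

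\emph{Step 2: The charts do not degenerate.} The set $V_k=(\pr f_k)^{-1}(\overline{U_1})$ is connected and contains $0$. Take $\eta\in C_c^\infty(U_2)$ with $\eta=1$ on $\overline{U_1}$. By conformal invariance and the area bound, $\eta\circ\pr f_k$ has bounded Dirichlet integral. Let $0\ne z\in V_k$. Every circle about $z/|z|$ of radius $s\in(1-|z|,1)$ meets $V_k$, where this function is $1$, and $\partial\D$, where it is $0$. Therefore
\[
\int_{1-|z|}^1\frac{ds}{2\pi s}\le C .
\]
So $V_k\subset\overline{\D_\varrho}$ for some $\varrho<1$ independent of $k$.

Since $\pr f_k(\overline{\D_\varrho})\supset U_1$, we have $\sup_{\D_\varrho}\lambda_k\ge-C$. By Harnack's inequality, $h_k$ and $\nabla h_k$ are locally bounded. The identity
\[
|D^2f_k|^2=e^{2\lambda_k}\bigl(4|\nabla\lambda_k|^2+|\nabla N_k|^2\bigr)
\]
now shows that a subsequence converges to a map $f$ weakly in $H^2_{\rm loc}(\D)$ and locally uniformly. Also $Df_k\to Df$ almost everywhere, with local uniform bounds. The limit is conformal, and its conformal factor $e^\lambda$ is locally bounded above and below. Applying \eqref{eq:sob} on $\D_{2|z-z'|}(z)$ shows that $f$ is bi-Lipschitz on a neighbourhood of each point.

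\emph{Step 3: The limit is embedded.} The open set $V_\infty=(\pr f)^{-1}(U_1)$ is contained in $\overline{\D_\varrho}$. Suppose that $f(z)=f(z')$ for distinct $z,z'\in V_\infty$, and let $x=\pr f(z)$. For large $k$, the segment from $\pr f_k(z)$ to $\pr f_k(z')$ lies in $U_1$, and these segments shrink to $x$. Their preimages under the homeomorphisms $\pr f_k$ are arcs in $\overline{\D_\varrho}$ from $z$ to $z'$. A subsequence converges in the Hausdorff distance to a compact connected set $\Xi$ with $z,z'\in\Xi$ and $f(\Xi)\subset\{x\}\times\R$.

As $f$ is locally bi-Lipschitz, $\Ha^1(\Xi)<\infty$. A compact connected set of finite length is arcwise connected \cite[Lemma 3.12]{Falconer}. So there is an injective path in $\Xi$ from $z$ to $z'$. Along it the height $f^3$ is continuous and locally injective, hence strictly monotone. This contradicts $f(z)=f(z')$.

Thus $f$ is injective on $V_\infty$. It is also proper as a map from $V_\infty$ to $U_1\times\R$. Hence $f(V_\infty)$ is an $H^2$-surface, relatively closed in $U_1\times\R$.

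\emph{Step 4: Identification of the limit.} For $\xi\in C^1_c(U_1\times\R,\R^3)$, the divergence theorem gives
\[
\int_{E_{v_k}}\dive\xi=\int_{\D_\varrho}\xi(f_k)\cdot(\partial_1f_k\times\partial_2f_k).
\]
Passing to the limit and using injectivity, we get $-D\chi_{E_v}=N\Ha^2\llcorner f(V_\infty)$ in $U_1\times\R$. Taking supports yields $\Sigma\cap(U_1\times\R)=f(V_\infty)$. Now (i) follows from the uniform convergence of $f_k$ on $\overline{\D_\varrho}$. Moreover,
\begin{equation}\label{eq:weakA}
e^{-\lambda_k}\partial_{ij}f_k\cdot N_k\rightharpoonup e^{-\lambda}\partial_{ij}f\cdot N\quad\text{in }L^2(\D_\varrho).
\end{equation}
The trace of this matrix is $He^\lambda$ and its norm is $|A|e^\lambda$. This gives (iii).

For (ii), let $\theta_k=\chi_\Omega\circ\pr f_k$, and let $\theta$ be a weak-$*$ limit in $L^\infty(V_\infty)$. Then $\theta=0$ a.e.\ where $\pr f\notin\overline\Omega$. Apply the divergence theorem to the subgraph of the function that equals $v_k$ in $\Omega$ and $\varphi$ outside. The wall over $\partial\Omega$ has area $o(1)$. In the limit we obtain
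\[
-D\chi_{E_{\bar u}}=(\theta\circ f^{-1})\,N\,\Ha^2\llcorner\Sigma\qquad\text{on }(\overline\Omega\cap U_1)\times\R .
\]
By De Giorgi's structure theorem, the total variation of the left hand side is $\Ha^2\llcorner G(u)$. Hence $\theta=\chi_{G(u)}\circ f$ almost everywhere. Characteristic functions that converge weakly-$*$ to a characteristic function converge in $L^1$. So we may multiply \eqref{eq:weakA} by $\theta_k\sqrt{\eta(f_k)}$ or by $(1-\theta_k)\sqrt{\eta(f_k)}$. Weak lower semicontinuity of the $L^2$-norm then gives (ii) for $H^2$ and $|A|^2$. For $\Phi=1$ we use dominated convergence.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $u_k\in\MN$ and $\liminf W_0(u_k)<\infty$. Then a subsequence converges in $L^1(\Omega)$ to some $u\in\SN$, and along it
\[
\int_\Omega\sqrt{1+|\nabla u_k|^2}\,dx\to\int_\Omega\sqrt{1+|Du|^2}+\int_{\partial\Omega}|u-\varphi|\,d\Ha^1 .
\]
The field $\nabla^au/Q^a$ has a weak divergence in $L^2(\Omega)$, and
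\begin{equation}\label{eq:lower}
W_0^a(u)+\frac14\int_{G(u)\cap\{N^3=0\}}H^2=\W(u)\le\liminf_{k\to\infty}W_0(u_k).
\end{equation}
If all $u_k$ belong to $\MD$, then also $u\in\SD$.
\end{theorem}

\begin{proof}
Pass to a subsequence along which $W_0(u_k)$ tends to the lower limit. By \eqref{eq:apriori} and compactness in $BV$, we may assume $u_k\to u$ in $L^1(\Omega)$ with $u\in BV\cap L^\infty$. By \eqref{eq:reflect}, Proposition~\ref{prop:compact} applies to $v_k=\tilde u_k$. It gives $u\in\SN$, the convergence of the areas and the inequality in \eqref{eq:lower}. If $u_k\in\MD$, we apply it also to $\bar u_k$ on a large disc and obtain $u\in\SD$.

For $\eta\in C_c^\infty(\Omega)$, the definition of $H$ gives $\int_{\Gamma(u_k)}N^3(\eta H-\nabla\eta\cdot N')=0$. By part (iii), the same identity holds on $G(u)$. Up to a null set, $G(u)\cap\{N^3>0\}$ is the graph of $u$ over its points of approximate differentiability, and there $N=(-\nabla^au,1)/Q^a$; see \cite[Section 4.1.5]{GMS}. So the identity says that $\dive(\nabla^au/Q^a)=H(\cdot,u)$ weakly. By the area formula, the part $\{N^3>0\}$ contributes exactly $W^a_0(u)$ to $\W(u)$.
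\end{proof}

\begin{remark}
A cylindrical wall of radius $\varrho$ and height $h$ contributes $\pi h/(2\varrho)$ to $\W(u)$ and nothing to $W_0^a(u)$. So \eqref{eq:lower} is strictly stronger than \eqref{eq:DGR}.
\end{remark}

\section{Recovery sequences and the relaxation formula}\label{sec:upper}

\subsection{Smoothing a completed graph}

We treat two situations at once.
\begin{itemize}
\item \emph{Dirichlet case:} $u\in\SD$, $v=\bar u$, $U$ is a large disc, and $\zeta=0$.
\item \emph{Navier case:} $u\in\SN$, $v=\tilde u$, $U=\Omega\cup\mathcal C$, and $\zeta\in C_c^\infty(\mathcal C)$ satisfies $0\le\zeta\le\frac12$ and $\zeta=\frac12$ on $\partial\Omega$.
\end{itemize}
Write $E=E_v$ and $\Sigma=\Sigma_v$, and fix an open set $U'$ with $\Omega\Subset U'\Subset U$. Let $\rho$ be a smooth radial probability density on $\R^3$ that is positive exactly in $B_1(0)$, and let $\rho_\eps=\eps^{-3}\rho(\cdot/\eps)$. For small $\eps$ define on $U'\times\R$
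\begin{gather*}
J_\eps g=(1-\zeta(x))\,\rho_\eps*g+\zeta(x)\,\bigl[\rho_\eps*(g\circ T)\bigr]\circ T,\\
\Psi_\eps=J_\eps\chi_E-\eps\,(t-\varphi(x)).
\end{gather*}
For a fixed $L$ we have
\begin{equation}\label{eq:kernel}
|D^jJ_\eps g(X)|\le C\eps^{-3-j}\|g\|_{L^1(B_{L\eps}(X))},\qquad j=0,1,2.
\end{equation}
The function $\chi_E$ is nonincreasing in $t$. So is $J_\eps\chi_E$, because $T$ reverses the vertical direction and is applied twice. Hence $\partial_t\Psi_\eps\le-\eps$, and
\[
\{\Psi_\eps=\tfrac12\}=\Gamma(v_\eps)\qquad\text{with }v_\eps\in C^2(U').
\]
For $|t|$ larger than a fixed constant, $J_\eps\chi_E$ equals $0$ or $1$, so the $v_\eps$ are uniformly bounded. In the Navier case, $\chi_E\circ T=1-\chi_E$ gives $\Psi_\eps=\frac12$ on $\Gamma(\varphi|_{\partial\Omega})$. That is, $v_\eps=\varphi$ on $\partial\Omega$.

We first compute the effect of $J_\eps$ on a regular set.

\begin{lemma}\label{lem:model}
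Let $F$ be a set with $C^2$-boundary near $P\in\partial F\cap(U'\times\R)$. Choose Euclidean coordinates $y=(y',y_3)$ centred at $P$ in which $F=\{y_3<q(y')\}$ locally, with $q(0)=0$ and $\nabla q(0)=0$. Put $\phi=J_\eps\chi_F$ and $m=-\partial_3\phi$. There is $\kappa>0$, independent of $F$ and $P$, such that on $B_{\kappa\eps}(P)$, for small $\eps$ and $i,j\in\{1,2\}$,
\begin{equation}\label{eq:model}
\begin{gathered}
\phi(P)=\tfrac12+O(\eps),\qquad c\le\eps m\le C,\qquad\partial_i\phi=O(1),\\
\partial_{i3}\phi=O(\eps^{-1}),\qquad\partial_{33}\phi=O(\eps^{-2}),\qquad\partial_{ij}\phi=m\,\partial_{ij}q(0)+o(\eps^{-1}).
\end{gathered}
\end{equation}
The constants depend on $F$ and $P$ only through a local $C^2$-bound for $q$. The same uniformity holds for the weaker estimate $\partial_{ij}\phi=O(\eps^{-1})$.
\end{lemma}

\begin{proof}
First let $\phi=\rho_\eps*\chi_F$ and $|y|<\eps/2$. With $\Theta(w,s)=\int_{-\infty}^s\rho(w,s')\,ds'$ we have
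\[
\phi(y)=\int_{\R^2}\Theta\Bigl(w,\frac{q(y'+\eps w)-y_3}{\eps}\Bigr)\,dw .
\]
Differentiation gives, with arguments suppressed,
\[
m=\frac1\eps\int\rho,\qquad\partial_i\phi=\frac1\eps\int\rho\,\partial_iq,\qquad
\partial_{ij}\phi=\frac1\eps\int\rho\,\partial_{ij}q+\frac1{\eps^2}\int\partial_3\rho\,\partial_iq\,\partial_jq ,
\]
as well as $\partial_{i3}\phi=-\eps^{-2}\int\partial_3\rho\,\partial_iq$ and $\partial_{33}\phi=\eps^{-2}\int\partial_3\rho$. In these integrals $q=O(\eps^2)$ and $\nabla q=O(\eps)$. This proves \eqref{eq:model} for the convolution.

Next let $\phi=\psi\circ T$ with $\psi=\rho_\eps*\chi_{TF}$. By the first part, $\psi$ satisfies \eqref{eq:model} at $TP$, with quantities $\hat q$ and $\hat m$. Choose $\kappa$ so that $T(B_{\kappa\eps}(P))\subset B_{\eps/2}(TP)$, and write $T$ in the adapted coordinates at $P$ and $TP$. Differentiating the relation $T(\partial F)=\partial(TF)$ once and twice, we find that at the origin
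\[
\partial_iT^3=0,\qquad\partial_3T^3\ge c,\qquad
\sum_{k,l=1}^2\partial_{kl}\hat q\,\partial_iT^k\partial_jT^l-\partial_{ij}T^3=\partial_3T^3\,\partial_{ij}q .
\]
In particular $\partial_iT^3=O(\eps)$ on $B_{\kappa\eps}(P)$. The chain rule now gives $m=\hat m\,\partial_3T^3(0)+O(1)$ and the stated bounds for $\partial_i\phi$, $\partial_{i3}\phi$ and $\partial_{33}\phi$. In $\partial_{ij}\phi$, the terms containing $\partial_{k3}\psi$, $\partial_{33}\psi$ or $\partial_k\psi$ with $k\le2$ are $O(1)$. The remaining terms give
\[
\partial_{ij}\phi=\hat m\Bigl(\sum_{k,l=1}^2\partial_{kl}\hat q\,\partial_iT^k\partial_jT^l-\partial_{ij}T^3\Bigr)(0)+o(\eps^{-1})=m\,\partial_{ij}q(0)+o(\eps^{-1}).
\]

Finally, \eqref{eq:model} passes to the convex combination $J_\eps\chi_F$. Derivatives of $\zeta$ contribute $O(1)$ to $\nabla\phi$ and $\partial_{ij}\phi$, and $O(\eps^{-1})$ to $\partial_{i3}\phi$ and $\partial_{33}\phi$.
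\end{proof}

\begin{proposition}\label{prop:smooth}
As $\eps\to0$ we have $v_\eps\to v$ in $L^1(U')$, and
\[
\int_{\Gamma(v_\eps)}\eta(x)\,\Phi\to\int_\Sigma\eta(x)\,\Phi\qquad\text{for }\eta\in C^0_c(U')\text{ and }\Phi\in\{1,H^2,|A|^2\}.
\]
\end{proposition}

\begin{proof}
At points farther than $L\eps$ from $\Sigma$ we have $J_\eps\chi_E=\chi_E$ almost everywhere. So $\Gamma(v_\eps)$ lies within distance $L\eps$ of $\Sigma$. Since $|\Sigma|=0$, it follows that $v_\eps\to v$ in $L^1$. We now use Lemma~\ref{lem:flat} with $r=3L\eps$ on a large compact part $\K$ of $\Sigma$, and write $a=a_r(P)$. Recall that $a\ge1$ and $\eps a\to0$ uniformly.

\emph{Step 1: $\Gamma(v_\eps)$ lies within distance $o(\eps)$ of $\Sigma$.} Let $X\in\Gamma(v_\eps)$ and $P\in\Sigma$ with $|X-P|\le L\eps$. Let $F$ be the half-space at $P$ from Lemma~\ref{lem:flat}(a). By \eqref{eq:kernel}, $J_\eps\chi_F(X)=\frac12+o(1)$. Let $s$ be the signed distance from $X$ to $\partial F$. Linearising $T$ gives
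\[
J_\eps\chi_F(X)=(1-\zeta)\,\vartheta(s/\eps)+\zeta\,\vartheta(\beta s/\eps)+O(\eps),\qquad c\le\beta\le C .
\]
Here $\vartheta$ is the one-dimensional distribution function of $\rho$. It is nondecreasing, with $\vartheta(0)=\frac12$ and $\vartheta'(0)>0$. Hence $s=o(\eps)$, and the claim follows from Lemma~\ref{lem:flat}(a).

\emph{Step 2: A uniform bound.} Let $P\in\Sigma$ lie over a fixed compact subset of $U'$, and use coordinates adapted to the half-space $F$. We have $|(E\triangle F)\cap B_r(P)|\le C\eps^4a$. By \eqref{eq:kernel} and Lemma~\ref{lem:model}, the function $\Psi=\Psi_\eps$ satisfies on $B_{\kappa\eps}(P)$
\begin{gather*}
\Psi(P)=\tfrac12+O(\eps a),\qquad-\partial_3\Psi\ge c/\eps,\qquad\partial_i\Psi=O(a),\\
\partial_{ij}\Psi,\ \partial_{i3}\Psi=O(a/\eps),\qquad\partial_{33}\Psi=O(\eps^{-2}).
\end{gather*}
Put $s_\eps=\kappa\eps/2$. In $B_{s_\eps}(P)$ the level set $\Gamma(v_\eps)$ is therefore part of a graph $y_3=h(y')$ over $\{|y'|<s_\eps\}$, with $h=O(\eps^2a)$ and $\nabla h=O(\eps a)$. Moreover
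\begin{equation}\label{eq:implicit}
-\partial_3\Psi\,\partial_{ij}h=\partial_{ij}\Psi+\partial_{i3}\Psi\,\partial_jh+\partial_{j3}\Psi\,\partial_ih+\partial_{33}\Psi\,\partial_ih\,\partial_jh .
\end{equation}
Thus $D^2h=O(a+\eps a^2)=O(a)$. So, uniformly in $P$,
\begin{equation}\label{eq:dom}
|A|\le Ca\ \text{ on }\Gamma(v_\eps)\cap B_{s_\eps}(P),\qquad\Ha^2(\Gamma(v_\eps)\cap B_{s_\eps}(P))=(1+o(1))\pi s_\eps^2 .
\end{equation}

\emph{Step 3: Convergence at almost every point.} Let $P$ be as in Lemma~\ref{lem:flat}(b). By \eqref{eq:kernel}, $D^j(\Psi_\eps-J_\eps\chi_{F^P})=o(\eps^{1-j})$ on $B_{\kappa\eps}(P)$ for $j=1,2$, and the difference itself is $O(\eps)$. Hence $\Psi_\eps$ satisfies \eqref{eq:model}, with $q$ the osculating paraboloid. In the coordinates adapted to $F^P$ we get $\nabla h=O(\eps)$, and \eqref{eq:implicit} gives $D^2h=D^2q(0)+o(1)$. So the values of $\Phi$ on $\Gamma(v_\eps)\cap B_{s_\eps}(P)$ converge uniformly to the value of $\Phi$ for $\Sigma$ at $P$.

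\emph{Step 4: Conclusion.} We may assume $\eta\ge0$. By Step 1 and Lemma~\ref{lem:flat}(a), $\Ha^2(\Sigma\cap B_{s_\eps}(X))=(1+o(1))\pi s_\eps^2$ uniformly for $X\in\Gamma(v_\eps)$. Fubini's theorem gives
\[
\int_{\Gamma(v_\eps)}\eta\,\Phi=(1+o(1))\int_\Sigma\Bigl(\frac1{\pi s_\eps^2}\int_{\Gamma(v_\eps)\cap B_{s_\eps}(P)}\eta\,\Phi\Bigr)\,d\Ha^2(P).
\]
By \eqref{eq:dom} and Step 3, the bracket is bounded by $Ca_r(P)^2$ and converges almost everywhere to $\eta\Phi(P)$. Vitali's theorem completes the proof.
\end{proof}

\subsection{The relaxation formula}

\begin{theorem}\label{thm:formula}
For every $u\in L^1(\Omega)$,
\[
\overline W(u)=\begin{cases}\W(u)&\text{if }u\in\SD,\\ \infty&\text{otherwise,}\end{cases}
\qquad\qquad
\widehat W(u)=\begin{cases}\W(u)&\text{if }u\in\SN,\\ \infty&\text{otherwise.}\end{cases}
\]
More precisely, every $u\in\SN$ is the $L^1$-limit of functions $u_\eps\in\MN\cap C^2(\overline\Omega)$ with
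\begin{equation}\label{eq:recovery}
\int_{\Gamma(u_\eps)}\Phi\to\int_{G(u)}\Phi\qquad\text{for }\Phi\in\{H^2,|A|^2\}.
\end{equation}
Every $u\in\SD$ is the limit of such functions which in addition equal $\varphi$ near $\partial\Omega$.
\end{theorem}

\begin{proof}
The inequalities ``$\ge$'' are contained in Theorem~\ref{thm:lower}. It remains to construct $u_\eps$.

\emph{Navier case.} Take $u_\eps=v_\eps|_{\overline\Omega}$. Let $0\le\eta\in C_c^0(U')$ with $\eta=1$ on $\overline\Omega$. By Proposition~\ref{prop:smooth}, the functions $v_\eps$ satisfy the hypotheses of Proposition~\ref{prop:compact} on a neighbourhood of the support of $\eta$. So the parts of $\int_{\Gamma(v_\eps)}\eta\Phi$ over $\Omega$ and over its complement each satisfy the lower bound in Proposition~\ref{prop:compact}(ii). Their sum converges to $\int_\Sigma\eta\Phi$. Hence each part converges, which is \eqref{eq:recovery}.

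\emph{Dirichlet case.} Here $v_\eps$ has to be corrected near $\partial\Omega$. Let $d$ be the signed distance to $\partial\Omega$, positive in $\Omega$. Put $\omega_\eps=\{-3\eps<d<\eps\}$ and $w=v_\eps-\varphi$.

Let $x_0\in\partial\Omega$ and $P_0=(x_0,\varphi(x_0))\in\Sigma$. Let $F_0$ be the half-space below the tangent plane of $\Gamma(\varphi)$ at $P_0$. Outside $\Omega\times\R$ the set $E$ coincides with $E_\varphi$. Therefore the half-spaces of Lemma~\ref{lem:flat}(a) at $P_0$ converge to $F_0$ as $r\to0$, uniformly in $x_0$. This has two consequences.

First, the fibre of $\Sigma$ over $x_0$ is an interval containing $P_0$, and $\partial F_0$ is not vertical. So the fibre is a single point, and
\begin{equation}\label{eq:nowall}
\Ha^2(\Sigma\cap(\partial\Omega\times\R))=0 .
\end{equation}
Second, $\Psi_\eps(P_0+\eps\,\cdot)\to\rho*\chi_{F_0-P_0}$ in $C^1_{\rm loc}(\R^3)$, uniformly in $x_0$. By the implicit function theorem, $|\nabla v_\eps|\le C$ and $|w|\le C\eps$ on $\omega_\eps$. Now \eqref{eq:AD}, Proposition~\ref{prop:smooth} and \eqref{eq:nowall} give
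\[
\int_{\omega_\eps}|D^2w|^2\,dx\le C\eps+C\int_{\Gamma(v_\eps|_{\omega_\eps})}|A|^2\to0 .
\]
Over $\{-3\eps<d<-2\eps\}$ we have $J_\eps\chi_E=J_\eps\chi_{E_\varphi}$. Lemma~\ref{lem:model} with $F=E_\varphi$ yields $|w|\le C\eps^2$ and $|\nabla w|\le C\eps$ there. Integrating along the normals of $\partial\Omega$, we obtain
\begin{equation}\label{eq:layer}
\int_{\omega_\eps}\bigl(\eps^{-4}w^2+\eps^{-2}|\nabla w|^2\bigr)\,dx\le C\eps+C\int_{\omega_\eps}|D^2w|^2\,dx\to0 .
\end{equation}
Choose a smooth $\eta_0$ with $\eta_0=0$ on $(-\infty,\frac14]$ and $\eta_0=1$ on $[\frac34,\infty)$. Set $u_\eps=\varphi+\eta_0(d/\eps)\,w$ on $\overline\Omega$. By \eqref{eq:layer}, $\int_{\omega_\eps\cap\Omega}|D^2u_\eps|^2\to0$. By \eqref{eq:AD}, the layer does not contribute to the limit of the curvature integrals. In the rest of $\Omega$ we have $u_\eps=v_\eps$. Hence \eqref{eq:recovery} follows from Proposition~\ref{prop:smooth} and \eqref{eq:nowall}.
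\end{proof}

\begin{remark}
Suppose that $\Omega$ and $\varphi$ are of class $C^3$. The proof of \cite[Proposition 3]{DGR} shows that, along every sequence $\MN\ni u_k\to u$ of bounded energy, $\int_{\Gamma(u_k)}K$ converges to a number that depends only on $u$. By \eqref{eq:recovery} and $2K=H^2-|A|^2$, this number is $\int_{G(u)}K$. So for every $\gamma\in\R$ the Navier relaxation of $\int_{\Gamma(u)}(\frac14H^2-\gamma K)$ equals $\int_{G(u)}(\frac14H^2-\gamma K)$ on $\SN$, and is infinite elsewhere.
\end{remark}

\section{Minimisers of the relaxed functional}\label{sec:min}

\subsection{Regularity}

Minimisers of $\overline W$ exist by \cite[Theorem 5]{DGR}, and they belong to $\SD$ by Theorem~\ref{thm:formula}.

\begin{theorem}\label{thm:reg}
There is $\alpha\in(0,1)$, depending only on $\Omega$ and $\varphi$, such that every minimiser $u$ of $\overline W$ has the following properties.
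\begin{enumerate}
\item[(i)] $\Sigma=\Sigma_{\bar u}$ is an embedded $C^{1,\alpha}$-surface.
\item[(ii)] $Z=\pr\{P\in\Sigma:N^3(P)=0\}$ is a compact subset of $\Omega$ of measure zero. One has $u\in C^{1,\alpha}_{\rm loc}(\overline\Omega\setminus Z)$, with $u=\varphi$ and $\nabla u=\nabla\varphi$ on $\partial\Omega$, and $|\nabla u(x)|\to\infty$ as $x$ approaches $Z$.
\item[(iii)] In $\Omega\setminus Z$ the function $u$ is real analytic and solves $\Delta_{\Gamma(u)}H+2H(\frac14H^2-K)=0$.
\item[(iv)] $Z$ is empty if and only if $u\in H^2(\Omega)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove uniform estimates for a well chosen minimising sequence. Functions on $\Omega$ are identified with their extensions by $\varphi$, so all graphs are entire.

\emph{Step 1: A regularised problem.} For $v\in\MD$ the entire graph has total Gauss curvature zero. Hence $\int_{\Gamma(v)}|A|^2=4W_0(v)+c_0$ with $c_0$ independent of $v$. By \eqref{eq:recovery} and the minimality of $u$,
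\[
\int_\Sigma|A|^2=\inf_{v\in\MD}\int_{\Gamma(v)}|A|^2=:e_0 .
\]
For $0<\delta<1$ consider
\[
\mathcal F_\delta(v)=\int_{\Gamma(v)}\bigl(|A|^2+\delta|A|^4\bigr)+\|v-u\|_{L^1(\Omega)},\qquad v\in\varphi+W^{2,4}_0(\Omega).
\]
Choose $v_\delta$ with $\mathcal F_\delta(v_\delta)\le\inf\mathcal F_\delta+\delta$. Its graph $\Gamma_\delta$ is a complete $C^1$-surface. Let $\mu_\delta=(|A|^2+\delta|A|^4)\Ha^2\llcorner\Gamma_\delta$. Testing with the recovery sequence of $u$ shows that $\inf\mathcal F_\delta\to e_0$ as $\delta\to0$. Consequently
\[
v_\delta\to u\ \text{ in }L^1,\qquad\mu_\delta(\R^3)\to e_0,\qquad\int_{\Gamma_\delta}|A|^4\le C/\delta .
\]
By \eqref{eq:apriori}, the $\mu_\delta$ are supported in a fixed compact set. Proposition~\ref{prop:compact}(ii) and the convergence of the total masses imply that $\mu_\delta$ converges weakly to $|A|^2\Ha^2\llcorner\Sigma$. This measure has no atoms. Therefore
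\begin{equation}\label{eq:noconc}
\sup_{P\in\R^3}\mu_\delta(B_r(P))\to0\qquad\text{as }(\delta,r)\to(0,0).
\end{equation}

Let $\sigma=\frac1{10}\inf_{\R^2}(1+|\nabla\varphi|^2)^{-1/2}$, and fix a small $r_0\le1$ depending on $\Omega$. Let $d_\delta$ be the intrinsic distance on $\Gamma_\delta$, with balls $\B_r(P)$. Let $r_\delta$ be the largest $r\le r_0$ such that
\[
|N(P)-N(P')|\le\sigma\qquad\text{whenever }d_\delta(P,P')\le r .
\]
Since $\nabla v_\delta$ is uniformly continuous, $r_\delta>0$. Suppose that $|N(P)\cdot e|\ge5\sigma$ for a unit vector $e$. Lifting segments from $e^\perp$ then shows that $\B_{r_\delta}(P)$ contains a graph over a disc of radius $cr_\delta$ in $e^\perp$, centred at the projection of $P$, with slope at most $1/(4\sigma)$.

\emph{Step 2: Hole filling.} We claim that there are $L\ge2$ and $C$, depending only on $\Omega$ and $\varphi$, such that
\begin{equation}\label{eq:hole}
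\mu_\delta(\B_r(P))\le C\mu_\delta\bigl(\B_{Lr}(P)\setminus\B_r(P)\bigr)+C(r^2+\delta)\qquad\text{for }P\in\Gamma_\delta,\ r\le r_\delta/L .
\end{equation}
In each case below, we write a piece of $\Gamma_\delta$ with $\B_r(P)\subset\text{piece}\subset\B_{Lr}(P)$ as the graph of a function $g$ with bounded slope. We then replace $g$ by a function $g^*$ with bounded slope such that
\begin{equation}\label{eq:comp}
\int|D^2g^*|^p\le C\int_{\mathcal R}|D^2g|^p+Cr^2\qquad\text{for }p=2,4 .
\end{equation}
Here $\mathcal R$ is a ring, and the graph of $g$ over $\mathcal R$ does not meet $\B_r(P)$. The new surface will be the graph of some $v^*\in\varphi+W^{2,4}_0(\Omega)$ with $\|v^*-v_\delta\|_{L^1}\le Cr^3$. Then \eqref{eq:hole} follows from $\mathcal F_\delta(v_\delta)\le\mathcal F_\delta(v^*)+\delta$ and \eqref{eq:AD}.

\emph{Case 1: $N^3(P)\ge5\sigma$.} Let $x_0=\pr P$ and $g=v_\delta$. Then $|\nabla g|\le C$ on $\D_{6r}(x_0)$ if $L$ is large.

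If $\D_{2r}(x_0)\subset\Omega$, let $\mathcal R=\D_{2r}(x_0)\setminus\D_r(x_0)$. Let $\ell$ be the affine function for which $g-\ell$ and $\nabla(g-\ell)$ have mean zero on $\mathcal R$.

Otherwise let $\mathcal R=\D_{6r}(x_0)\setminus\D_r(x_0)$ and $\ell=\varphi$. By the exterior ball condition, $|\mathcal R\setminus\Omega|\ge cr^2$, and $g-\ell$ vanishes there together with its gradient.

In both situations take $g^*=\ell+\eta(g-\ell)$. Here $\eta$ is a standard cut-off function that vanishes on $\D_r(x_0)$ and equals $1$ near and beyond the outer boundary of $\mathcal R$. Poincar\'e's inequality on $\mathcal R$ gives \eqref{eq:comp}. Since $|g-\ell|\le Cr$, the slope and the $L^1$-distance are bounded as required.

\emph{Case 2: $N^3(P)<5\sigma$.} Then $N^3<6\sigma$ on $\B_{r_\delta}(P)$, so this ball lies over $\Omega$. After a rotation about the vertical axis we have $N^1\le-\frac34$ on it. Translate $P$ to the origin and rescale so that $r=1$. Then $\Gamma_\delta$ contains a graph
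\[
x^1=g(y,t),\quad y=x^2,\quad(y,t)\in(-2,2)^2,\qquad\text{with }|\nabla g|\le C,\quad\partial_tg=-N^3/N^1>0 .
\]
A comparison function must again be strictly increasing in $t$, and the construction of Case 1 would destroy this. Instead we redistribute the positive density $\partial_tg$ along vertical lines.

Let $\eta$ be smooth with $0\le\eta\le1$, $\eta=0$ on $[-1,1]$ and $\eta(s)=1$ for $|s|\ge\frac32$. Put $b(t)=\int_{-2}^t(1-\eta)\big/\int_{-2}^2(1-\eta)$, and define
\[
\mathcal Lg(y,t)=\eta(t)g(y,t)-\int_{-2}^t\eta'(s)g(y,s)\,ds+b(t)\int_{-2}^2\eta'(s)g(y,s)\,ds .
\]
This involves only the values of $g$ on $\{|t|\ge1\}$, and $\mathcal Lg=g$ for $|t|\ge\frac32$. An integration by parts gives
\[
\partial_t\mathcal Lg=\eta(t)\,\partial_tg+b'(t)\int_{-2}^2(1-\eta(s))\,\partial_sg(y,s)\,ds>0 .
\]
The same formula shows that $\mathcal L$ fixes affine functions. Now set
\[
g^*(y,t)=\eta(y)\,g(y,t)+(1-\eta(y))\,\mathcal Lg(y,t),\qquad\mathcal R=(-2,2)^2\setminus[-1,1]^2 .
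\]
Then $\partial_tg^*>0$, and $g^*=g$ near the boundary of the square. The map $g|_{\mathcal R}\mapsto g^*$ is linear and fixes affine functions. It is bounded with respect to the norms of $W^{1,\infty}$, $W^{2,2}$ and $W^{2,4}$. Poincar\'e's inequality on $\mathcal R$ therefore gives \eqref{eq:comp} and the bound on the slope.

The maps $(y,t)\mapsto(g(y,t),y)$ and $(y,t)\mapsto(g^*(y,t),y)$ are $C^1$-diffeomorphisms of class $W^{2,4}$ from the square onto the same open subset of $\Omega$. They agree outside a compact set. The $t$-component of the inverse of the first map is $v_\delta$. Replacing it by the $t$-component of the inverse of the second defines an admissible $v^*$. In the original scale, $v^*$ differs from $v_\delta$ by at most $4r$ on a set of measure at most $Cr^2$. This proves \eqref{eq:hole}.

\emph{Step 3: A uniform H\"older estimate.} Adding $C\mu_\delta(\B_r(P))$ to both sides of \eqref{eq:hole} gives
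\[
\mu_\delta(\B_r(P))\le\theta\,\mu_\delta(\B_{Lr}(P))+r^2+\delta,\qquad\theta=\tfrac C{C+1}<1 .
\]
Fix $\alpha\in(0,\frac13]$ with $\theta L^{2\alpha}<1$. Iteration yields, for $r\le r_\delta/L$,
\[
\int_{\B_r(P)}|A|^2\le C(r/r_\delta)^{2\alpha}\bigl(\mu_\delta(\B_{r_\delta}(P))+r_\delta^2\bigr)+C\delta .
\]
By H\"older's inequality and the $L^4$-bound, the left hand side is also at most $Cr\delta^{-1/2}$. Since $\min\{\delta,r\delta^{-1/2}\}\le r^{2/3}$, we conclude that
\begin{equation}\label{eq:morrey}
\int_{\B_r(P)}|A|^2\le C(r/r_\delta)^{2\alpha}\,\tau_\delta^2,\qquad\tau_\delta^2:=\sup_{P'\in\Gamma_\delta}\mu_\delta(\B_{r_\delta}(P'))+r_\delta^{2/3}.
\end{equation}
Apply Morrey's Dirichlet growth lemma in the local graph coordinates, along a chain of boundedly many balls. This gives
\begin{equation}\label{eq:holder}
|N(P)-N(P')|\le C\tau_\delta\bigl(d_\delta(P,P')/r_\delta\bigr)^\alpha\qquad\text{if }d_\delta(P,P')\le2r_\delta .
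\end{equation}
Suppose that $r_\delta\to0$ along a sequence $\delta\to0$. Then $\tau_\delta\to0$ by \eqref{eq:noconc}. So \eqref{eq:holder} shows that $2r_\delta$ eventually has the property defining $r_\delta$, a contradiction. Hence $\liminf_{\delta\to0}r_\delta>0$.

\emph{Step 4: Passage to the limit.} Let $P\in\Sigma$. By Proposition~\ref{prop:compact}(i) there are $P_\delta\in\Gamma_\delta$ with $P_\delta\to P$. By Step 3, $\Gamma_\delta$ contains a graph over a disc of fixed radius in its tangent plane at $P_\delta$, with uniform bounds in $C^{1,\alpha}\cap H^2$. A subsequence converges to a $C^{1,\alpha}\cap H^2$-graph through $P$, which lies in $\Sigma$ by Proposition~\ref{prop:compact}(i). We already know that $\Sigma$ is a topological surface. By invariance of domain, this graph is a neighbourhood of $P$ in $\Sigma$. This proves (i).

The fibres of $\Sigma$ are intervals. So a fibre is either a single point with a nonvertical tangent plane, or $N^3$ vanishes on all of it. For $x\notin\Omega$, the tangent plane at $(x,\varphi(x))$ is that of $\Gamma(\varphi)$. Hence $Z$ is a compact subset of $\Omega$. The Jacobian of $\pr|_\Sigma$ is $N^3$, so $|Z|=0$ by the area formula. The implicit function theorem shows that $\bar u$ is locally of class $C^{1,\alpha}\cap H^2$ in $\R^2\setminus Z$. Together with $Q=1/N^3$, this proves (ii).

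Adding to $u$ a $C^1\cap H^2$-function with compact support in $\Omega\setminus Z$ gives another element of $\SD$. Every small compactly supported $C^1\cap H^2$-variation of the immersion $x\mapsto(x,u(x))$ in $\Omega\setminus Z$ has an image of this form. By Theorem~\ref{thm:formula}, the immersion is therefore stationary for the Willmore functional. A Lipschitz immersion with square integrable second fundamental form that is stationary in this sense parametrises a real analytic Willmore surface; see \cite[Theorem I.5]{Riv08} and \cite{Riv14}. In view of \eqref{eq:morrey}, one may also use \cite[Section 3]{Simon}. This proves (iii).

If $Z=\emptyset$, we have just seen that $u\in H^2(\Omega)$. Conversely, let $u\in H^2(\Omega)$ and suppose that $x_0\in Z$. Then $u\in C^{0,1/2}$, and (i) gives $1/Q(x)=N^3(x,u(x))\le C|x-x_0|^{\alpha/2}$ for almost every $x$ near $x_0$. So $Q\notin L^{4/\alpha}(\Omega)$, contrary to the Sobolev embedding. This proves (iv).
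\end{proof}

\subsection{Example: vertical tangent planes do occur}

\begin{proposition}\label{prop:example}
Let $\Omega=\D_2\setminus\overline{\D_1}$. Let $\varphi$ be smooth, equal to $h$ near $\overline{\D_1}$ and to $0$ near $\R^2\setminus\D_2$. If $h$ is sufficiently large, then $Z\ne\emptyset$ for every minimiser of $\overline W$, and $W_0$ has no minimiser in $\MD$.
\end{proposition}

\begin{proof}
A minimiser of $W_0$ in $\MD$ also minimises $\overline W$. So the second claim follows from the first and Theorem~\ref{thm:reg}(iv).

Let $\delta=h^{-1/2}$. Join the planes $t=0$ and $t=h$ by a vertical cylinder of radius $2-\delta$, and round off both edges with quarter circles of radius $\delta$. The resulting $C^{1,1}$-surface is the completed graph of an element of $\SD$. It satisfies $\int H^2\le2\pi h/(2-\delta)+C/\delta$.

Suppose that a minimiser $u$ has $Z=\emptyset$, and let $\Gamma=\Gamma(u|_\Omega)$. By Theorem~\ref{thm:formula} and the Gauss--Bonnet formula,
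\begin{equation}\label{eq:ex1}
\int_\Gamma|A|^2=\int_\Gamma H^2\le\pi h+O(h^{1/2}).
\end{equation}
The field $(x,0)$ has tangential divergence at least $1$ and length at most $2$. The divergence theorem gives $\Ha^2(\Gamma)\le2\int_\Gamma|H|+6\pi$. Hence
\begin{equation}\label{eq:ex2}
\Ha^2(\Gamma)\le4\int_\Gamma H^2+12\pi\le4\pi h+O(h^{1/2}).
\end{equation}

Let $(\tau_1,\tau_2)$ be a measurable orthonormal tangent frame with $\tau_1$ horizontal. For almost every $t\in(0,h)$, the set $\{u=t\}$ contains a smooth closed curve, which has total absolute curvature at least $2\pi$. On it, $|A(\tau_1,\tau_1)|$ equals the absolute curvature times $|N'|$. Also $|N'|$ is the length of the tangential gradient of the height. So the coarea formula gives $\int_{\Gamma\cap\{t\in I\}}|A(\tau_1,\tau_1)|\ge2\pi|I|$ for every interval $I\subset(0,h)$. By \eqref{eq:ex2} and the Cauchy--Schwarz inequality,
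\[
\int_{\Gamma\cap\{t\in I\}}A(\tau_1,\tau_1)^2\ge\frac{4\pi^2|I|^2}{4\pi h+O(h^{1/2})} .
\]
We take $I=(0,h)$ and compare with \eqref{eq:ex1}, and then take $I=(h/3,2h/3)$. For large $h$ this yields
\begin{equation}\label{eq:ex3}
\int_\Gamma|A\tau_2|^2=O(h^{1/2}),\qquad\int_{\Gamma\cap\{h/3<t<2h/3\}}H^2\ge ch .
\end{equation}

By Theorem~\ref{thm:reg}(iii), $\Gamma$ is a Willmore surface. So for every smooth field $Y$ whose restriction to $\Gamma$ has compact support, the first variation of $\int H^2$ vanishes:
\[
\int_\Gamma\Bigl(H^2\dive_\Gamma Y+2H^2N\cdot D_NY-4H\sum_{i,j}A(\tau_i,\tau_j)\,\tau_i\cdot D_{\tau_j}Y+2HN\cdot\sum_iD^2Y(\tau_i,\tau_i)\Bigr)=0 .
\]
Take $Y=\xi(t/h)\,(x,0)$, where $0\le\xi\in C_c^\infty(0,1)$ equals $1$ on $[\frac13,\frac23]$. Then $DY=\xi\,(\mathrm{Id}-e_3\otimes e_3)+O(1/h)$ and $D^2Y=O(1/h)$ on $\Gamma$. The multiple of the identity contributes nothing. The error terms contribute $O(1)$, by \eqref{eq:ex1} and \eqref{eq:ex2}. The tangential part $e_3^\top$ of $e_3$ is parallel to $\tau_2$. Therefore
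\[
\int_\Gamma\xi H^2\bigl(1+(N^3)^2\bigr)=4\int_\Gamma\xi HA(e_3^\top,e_3^\top)+O(1)\le C\int_\Gamma|H|\,|A\tau_2|+O(1)=O(h^{3/4}).
\]
For large $h$ this contradicts \eqref{eq:ex3}.
\end{proof}

\end{document}
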